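# A short proof of the optimal L² estimates for the dissipative Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ikehata proved optimal $L^2$ growth and decay estimates for the dissipative Moore–Gibson–Thompson equation, and applied them to small-data global existence. We give a short, self-contained proof. Dividing the characteristic cubic by one real linear factor leaves a damped oscillator, and one energy identity bounds it at all frequencies simultaneously. The lower bound follows from Duhamel's formula for the free wave equation. No characteristic root is computed or expanded. The same argument gives the comparison with the strongly damped wave equation, and global existence without a case analysis.

## 1. Results and previous work

Fix $n\ge1$ and $0<\tau<\beta$, and put $\delta=\beta-\tau$. Consider
$$
\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=0,\qquad (u,u_t,u_{tt})|_{t=0}=(0,0,g)
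\tag{1}
$$
on $\mathbb R^n$. Write $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$ and $r=|\xi|$. The solution is given by $\hat u=K(t,r)\hat g$, where
$$
\tau K'''+K''+\beta r^2K'+r^2K=0,\qquad K(0)=K'(0)=0,\quad K''(0)=1 .
\tag{2}
$$
Primes denote time derivatives, $\|\cdot\|_q$ is the $L^q$ norm, and **$T=2+t$** throughout. Constants, including those implicit in $\lesssim$ and $\asymp$, may depend on the fixed parameters but not on $t$, $\xi$ or the data.

For $s\ge0$ and $1\le m\le2$, set
$$
\frac1q=\frac1m-\frac12,\qquad \kappa=s+\frac nq,\qquad
R_{s,m}(t)=\begin{cases}
T^{1-\kappa},&\kappa<1,\\
(\log T)^{1/q},&\kappa=1,\\
T^{(1-\kappa)/2},&\kappa>1.
\end{cases}
$$
In all three cases,
$$
T^{1-\kappa}+T^{(1-\kappa)/2}\lesssim R_{s,m}(t).
\tag{3}
$$

**Theorem 1 (optimal estimates).** *Let $g\in L^m\cap H^{\max\{s-2,0\}}$, and let $u$ solve (1).*

*(a) For all $t\ge0$,*
$$
\||D|^su(t)\|_2\lesssim R_{s,m}(t)\|g\|_m+e^{-ct}\|g\|_{H^{s-2}} .
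$$

*(b) If $m=1$ and $P=\int g\,dx\ne0$, then for all sufficiently large $t$,*
$$
\||D|^su(t)\|_2\gtrsim |P|\,R_{s,1}(t).
$$

In particular, if $g\in L^1\cap L^2$ and $P\neq0$, the exact order of $\|u(t)\|_2$ is $\sqrt t$ for $n=1$, $\sqrt{\log t}$ for $n=2$, and $t^{-(n-2)/4}$ for $n\ge3$.

**Theorem 2 (comparison with a strongly damped wave).** *Let $g\in L^1$ and $\gamma>0$. Let $u$ solve (1), and let $v$ solve $v_{tt}-\Delta v-\gamma\Delta v_t=0$ with $(v,v_t)|_{t=0}=(0,g)$. For $t\ge1$,*
$$
\|\hat u(t)-\tau\hat v(t)\|_{L^2(|\xi|\le1)}\lesssim\big(1+|\gamma-\delta|\sqrt t\,\big)\,t^{-n/4}\|g\|_1 .
$$

When the right-hand side of (1) is $|u|^p$, a solution means, as usual, a solution of Duhamel's equation
$$
u(t)=K(t,|D|)g+\tau^{-1}I(|u|^p)(t),\qquad If(t)=\int_0^tK(t-\sigma,|D|)f(\sigma)\,d\sigma .
\tag{4}
$$

**Theorem 3 (global existence).** *Suppose that*
$$
p\ge2,\qquad (n-1)p>n+2,\qquad (n-4)p\le n .
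\tag{5}
$$
*If $\|g\|_1+\|g\|_2$ is sufficiently small, then (4) has a solution $u\in C([0,\infty);H^2)$, and*
$$
\||D|^su(t)\|_2\lesssim R_{s,1}(t)\,(\|g\|_1+\|g\|_2)\qquad\text{for each }s\in[0,2].
$$
*The solution is unique in $C([0,\infty);L^{2p})$. Hence it is unique in $C([0,\infty);H^s)$ whenever $s\le2$ and $(n-2s)p\le n$.*

### Previous work

Pellicer and Said-Houari [PS] obtained the first decay estimates on $\mathbb R^n$. They used a Lyapunov functional with three components for the energy, and eigenvalue expansions for the solution itself.

Chen and Ikehata [CI] obtained the optimal rates for $\|u(t)\|_2$. These agree with the rates for the strongly damped wave equation [I, IO]. Their proof expands the three roots at zero and at infinity, and treats intermediate frequencies by compactness. For the lower bound, it constructs a profile, estimates three remainders, and invokes integral estimates from [I, IO].

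Later work goes further in other directions. Chen and Takeda [CT] obtain optimal estimates for derivatives and second-order profiles, and Chen, Ma and Qin [CMQ] obtain $L^p$–$L^q$ estimates. Both papers use finer root expansions. Chen and Gong [CG] estimate an energy vector by multistep diagonalization, again with three frequency zones. D'Abbicco [D] treats a general class of higher-order dissipative equations that includes (1).

### What is new

The main result of [CI] is its set of $L^2$ estimates together with their optimality (Theorems 2.1, 2.2 and 3.1 there). Theorem 1 contains all three statements. Theorems 2 and 3 contain their applications, Theorems 3.2 and 5.1 of [CI]. Section 6 checks these inclusions. The singular-limit and blow-up results of [CI] do not rely on these estimates and are not treated here.

The contribution is the proof, which is simpler in three ways.

1. One argument bounds $K$ at every frequency. It needs no expansions, discriminant, diagonalization, compactness argument or exception for multiple roots.
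2. The lower bound uses only equation (2) and the boundedness of $K'$. It needs no diffusive profile and no weighted data.
3. One contraction argument covers all admissible dimensions and regularities. The six cases for $p$ in [CI] are replaced by (5).

Several statements come out sharper than in [CI], but I claim no priority for the rates. In particular, the effective viscosity $\delta$ in Theorem 2 is known from [CT].

Some ingredients are borrowed. The location of the real roots is known from [PSM], and relations between roots and coefficients are used at small frequencies in [CT]. The unknown $u+\tau u_t$ appears in [PS]. Summing over shells on which a sine is large is a device from [IO]. The splitting in Lemma 3 is in the spirit of Schonbek's Fourier splitting method.

No result of these papers is assumed. We use only Plancherel's theorem, the contraction principle, and the inequalities of Hölder, Hausdorff–Young, Sobolev and Gronwall.

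## 2. The kernel

Write $(f*h)(t)=\int_0^tf(t-\sigma)h(\sigma)\,d\sigma$. We first record the standard energy estimate for a damped oscillator.

**Lemma 1.** *Let $\omega>0$ and $0<b\le M\omega$. Suppose that $S''+bS'+\omega^2S=0$, $S(0)=0$ and $S'(0)=1$. Then*
$$
|S'|+\omega|S|\le Ce^{-cbt},
$$
*where $C,c>0$ depend only on $M$.*

*Proof.* Put $H=S'^2+\omega^2S^2$ and $E=S'^2+(S'+bS)^2+2\omega^2S^2$. The equation gives $E'=-2bH$. Also $H\le E\le(3+2M^2)H$ and $E(0)=2$. Hence $H\le E\le2e^{-2bt/(3+2M^2)}$. ∎

**Lemma 2.** *Let $\rho=\min\{1,r^2\}$. For all $r>0$ and $t\ge0$,*
$$
|K'|+(r+r^2)|K|\lesssim e^{-c\rho t}.
\tag{6}
$$

*Proof.* The characteristic polynomial of (2) is $Q(\lambda)=\lambda^2(\tau\lambda+1)+r^2(\beta\lambda+1)$. Since
$$
Q(-1/\tau)=-\delta r^2/\tau<0<\delta/\beta^3=Q(-1/\beta),
$$
it has a root $-a$ with $1/\beta<a<1/\tau$. Choose any such root and factor
$$
Q(\lambda)=\tau(\lambda+a)(\lambda^2+b\lambda+\omega^2).
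$$
Comparing the coefficients of $\lambda^2$, the constant terms, and the values at $-1/\tau$ gives
$$
a+b=\frac1\tau,\qquad \omega^2=\frac{r^2}{\tau a},\qquad b\,(a+\tau\omega^2)=\frac{\delta r^2}{\tau}.
$$
Thus, uniformly in $r$,
$$
a\asymp1,\qquad \omega\asymp r,\qquad b\asymp\rho\le r .
$$

By the factorization, $S=K'+aK$ satisfies the hypotheses of Lemma 1, with $M$ independent of $r$. So $|S'|+r|S|\lesssim e^{-c\rho t}$. We may assume $c\le1/(2\beta)$, so that $a-c\rho\ge1/(2\beta)$. Since $K(0)=K'(0)=0$, we have $K=e^{-at}*S$ and $K'=e^{-at}*S'$. Therefore
$$
|K'|+r|K|\lesssim\int_0^te^{-a(t-\sigma)}e^{-c\rho\sigma}\,d\sigma\le2\beta e^{-c\rho t}.
$$

Now take the two factors in the other order. The function $Y=K''+bK'+\omega^2K$ satisfies $Y'+aY=0$ and $Y(0)=1$, so $Y=e^{-at}$. Substituting $K''=S'-aK'$ gives
$$
\omega^2K=e^{-at}-S'+(a-b)K' .
$$
Each term on the right is $O(e^{-c\rho t})$, which bounds $r^2|K|$. ∎

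## 3. Proof of Theorem 1

### The upper bound

By (6), $r^s|K|\lesssim r^{s-2}e^{-ct}$ for $r\ge1$. These frequencies contribute $O(e^{-ct}\|g\|_{H^{s-2}})$.

For $r\le1$ we have
$$
|K(t,r)|\lesssim\Phi_T(r):=\min\{T,1/r\}\,e^{-cr^2T}.
\tag{7}
$$
For $r\ge1/T$ this is immediate from (6). For $r\le1/T$, use $|K|\le t\sup|K'|\lesssim T$ and $r^2T\le1$.

By the Hölder and Hausdorff–Young inequalities, it remains to show that
$$
\|r^s\Phi_T\|_{L^q(|\xi|\le1)}\lesssim R_{s,m}(t).
\tag{8}
$$
In polar coordinates, the left side is a constant times the norm of $r^\kappa\Phi_T$ in $L^q((0,1),dr/r)$. This also holds for $q=\infty$. The interval $(0,1/T)$ contributes $O(T^{1-\kappa})$, which is acceptable by (3). On $(1/T,1)$ the function equals $r^{\kappa-1}e^{-cr^2T}$.

- If $\kappa\le1$, drop the exponential. The norm is $O(T^{1-\kappa})$ for $\kappa<1$, and at most $(\log T)^{1/q}$ for $\kappa=1$.
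- If $\kappa>1$, enlarge the interval to $(0,\infty)$ and substitute $y=r\sqrt T$. The norm is $O(T^{(1-\kappa)/2})$.

This proves (8), and hence (a).

### The lower bound

Put $z=K+\tau K'$. Equation (2) becomes
$$
z''+r^2z=-\delta r^2K',\qquad z(0)=0,\quad z'(0)=\tau .
\tag{9}
$$
Duhamel's formula gives $rz=\tau\sin(rt)-\delta r^2\,(\sin(r\,\cdot)*K')$. Since $|K'|\lesssim1$,
$$
|rK-\tau\sin(rt)|\le C(r+r^2t).
$$
Fix $\varepsilon>0$ so small that the right side is at most $\tau/4$ whenever $t\ge1$ and $r\le\varepsilon/\sqrt t$. The ball $r\le\varepsilon/\sqrt t$ contains the disjoint shells
$$
A_k=\{\xi:\ (k-\tfrac56)\pi\le rt\le(k-\tfrac16)\pi\},\qquad 1\le k\le\varepsilon\sqrt t/\pi .
$$
On these shells $|\sin(rt)|\ge\frac12$, and so $|K|\ge\tau/(4r)$. Since $\hat g$ is continuous and $\hat g(0)=P$, we also have $|\hat g|\ge|P|/2$ on the whole ball once $t$ is large.

On $A_k$ we have $r\asymp k/t$, and $A_k$ has volume $\asymp k^{n-1}t^{-n}$. With $\kappa=s+n/2$, Plancherel's theorem gives
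$$
\||D|^su(t)\|_2^2\gtrsim|P|^2\sum_k\int_{A_k}r^{2s-2}\,d\xi
\asymp|P|^2\,t^{2-2\kappa}\sum_{1\le k\le\varepsilon\sqrt t/\pi}k^{2\kappa-3}.
$$
For large $t$, the last sum has order $1$, $\log t$ or $t^{\kappa-1}$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. In each case the right side is $\asymp|P|^2R_{s,1}(t)^2$. This proves (b). ∎

## 4. Proof of Theorem 2

We have $\hat v=V\hat g$, where $V''+\gamma r^2V'+r^2V=0$, $V(0)=0$ and $V'(0)=1$. For $r\le1$, Lemma 1 with $M=\gamma$ gives $|V'|+r|V|\lesssim e^{-cr^2t}$.

Add $\gamma r^2z'$ to both sides of (9):
$$
z''+\gamma r^2z'+r^2z=r^2\big((\gamma-\delta)K'+\gamma\tau K''\big).
$$
Since $V(0)=K'(0)=0$, integration by parts gives $V*K''=V'*K'$. Duhamel's formula therefore reads
$$
K-\tau V=-\tau K'+r^2\big((\gamma-\delta)V+\gamma\tau V'\big)*K' .
$$
By (6), for $r\le1$ this yields
$$
|K-\tau V|\lesssim\big(1+|\gamma-\delta|rt+r^2t\big)e^{-cr^2t}
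\lesssim\big(1+|\gamma-\delta|\sqrt t\,\big)e^{-cr^2t/2}.
$$
Multiply by $|\hat g|\le\|g\|_1$ and use $\|e^{-c|\xi|^2t/2}\|_2=Ct^{-n/4}$. ∎

## 5. Proof of Theorem 3

By (6) and (7), $(1+r^2)|K|\lesssim T$. So $K(t,|D|):L^2\to H^2$ has norm $O(T)$, and it is strongly continuous in $t$ by dominated convergence. In particular, $I$ maps $C([0,\infty);L^2)$ into $C([0,\infty);H^2)$.

**Lemma 3.** *Let $\alpha>1$, and let $f\in C([0,\infty);L^1\cap L^2)$ satisfy*
$$
\|f(t)\|_1+T^{n/4}\|f(t)\|_2\le AT^{-\alpha}\qquad(t\ge0).
$$
*Then $\||D|^sIf(t)\|_2\lesssim A\,R_{s,1}(t)$ for each $s\in[0,2]$.*

*Proof.* We may take $A=1$. Put $F(\sigma)=\||D|^sK(t-\sigma,|D|)f(\sigma)\|_2$.

For $\sigma\le t/2$, Theorem 1(a) gives $F(\sigma)\lesssim R_{s,1}(t)(2+\sigma)^{-\alpha}$. Its integral is $O(R_{s,1}(t))$.

For $t/2\le\sigma\le t$, split the frequencies at $r=T^{-1/2}$. Below this value, (7) gives $|K(t-\sigma,r)|\lesssim\min\{T,1/r\}\lesssim\Phi_T(r)$, and we apply (8) with $q=2$ together with $|\hat f(\sigma)|\lesssim T^{-\alpha}$. Above it, $r^s\le T^{1-s/2}r^2$, and we apply Theorem 1(a) with $s=m=2$. Together these give
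$$
F(\sigma)\lesssim T^{-\alpha}R_{s,1}(t)+T^{1-s/2}\,(2+t-\sigma)^{-1/2}\,T^{-\alpha-n/4}.
$$
With $\kappa=s+n/2$, it follows from (3) that
$$
\int_{t/2}^tF(\sigma)\,d\sigma\lesssim T^{1-\alpha}\big(R_{s,1}(t)+T^{(1-\kappa)/2}\big)\lesssim R_{s,1}(t).\qquad∎
$$

**Existence.** Put $\alpha=((n-1)p-n)/2$, so that $\alpha>1$ by (5). Let $X$ be the Banach space of $w\in C([0,\infty);L^p\cap L^{2p})$ with finite norm
$$
\|w\|_X=\sup_{t\ge0}\,T^{\alpha/p}\big(\|w(t)\|_p+T^{n/(4p)}\|w(t)\|_{2p}\big).
$$

Sobolev's inequality states that $\|h\|_\ell\lesssim\||D|^{s(\ell)}h\|_2$ for $2\le\ell<\infty$ and $h\in H^{s(\ell)}$, where $s(\ell)=n/2-n/\ell$. By (5), $0\le s(p)<s(2p)\le2$. For $m=1$, the corresponding values of $\kappa$ are $1+2\alpha/p$ and $1+2\alpha/p+n/(2p)$. Both exceed $1$, so
$$
R_{s(p),1}=T^{-\alpha/p},\qquad R_{s(2p),1}=T^{-\alpha/p-n/(4p)}.
$$
Write $\eta=\|g\|_1+\|g\|_2$. Theorem 1(a) and Lemma 3 now give, for $f$ as in that lemma,
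$$
\|K(t,|D|)g\|_X\le C_0\eta,\qquad \|If\|_X\lesssim A .
\tag{10}
$$

For $u,w\in X$, we have $\big||u|^p-|w|^p\big|\le p(|u|+|w|)^{p-1}|u-w|$. By Hölder's inequality, $f=|u|^p-|w|^p$ satisfies the hypothesis of Lemma 3 with
$$
A=C(\|u\|_X+\|w\|_X)^{p-1}\|u-w\|_X .
\tag{11}
$$
For small $\eta$, (10) and (11) show that the right side of (4) maps the ball $\|u\|_X\le2C_0\eta$ into itself and is a contraction there. Its fixed point $u$ lies in $C([0,\infty);H^2)$, by the opening paragraph of this section. The stated estimates follow from Theorem 1(a) and from Lemma 3 with $f=|u|^p$ and $A\lesssim\eta^p\le\eta$.

**Uniqueness.** Let $u,w\in C([0,\infty);L^{2p})$ solve (4). On any interval $[0,t_1]$, the Sobolev and Hölder inequalities give
$$
\|(u-w)(t)\|_{2p}\lesssim\|I(|u|^p-|w|^p)(t)\|_{H^2}\le C(t_1,u,w)\int_0^t\|(u-w)(\sigma)\|_{2p}\,d\sigma .
$$
Gronwall's inequality gives $u=w$. Finally, $(n-2s)p\le n$ is equivalent to $s\ge s(2p)$, and then $H^s\subset L^{2p}$. ∎

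## 6. Recovering the statements of Chen and Ikehata

The numbering is that of the arXiv version of [CI].

**Theorem 2.1** follows from Theorem 1(a) with $m=2$. For $s\ge1$ the rates agree. For $s<1$ we obtain $T^{1-s}$, which is at most their $T^{1-s/2}$.

**Theorem 2.2** follows from Theorem 1(a) with $1\le m<2$. Their quantity $2sm+(2-m)n$ equals $2m\kappa$. Their rate agrees with $R_{s,m}$ except when $1<\kappa<(2+m)/(2m)$. In that range it is larger by the factor $T^{(2+m-2m\kappa)/(4+2m)}$.

**Theorem 3.1** is Theorem 1 with $s=0$ and $m=1$. Their additional assumption $|x|g\in L^1$ is not needed.

**Theorem 3.2** is Theorem 2 with $\gamma=\beta$, which gives their rate $t^{1/2-n/4}$. Their frequency cutoff is bounded and supported in $|\xi|\le1$.

**Theorem 5.1** concerns $0<s\le2$ and $2\le n\le4s$. The restriction $n\le4s$ is made explicit in its proof and in Remark 5.3 there. It assumes $p\ge2$, and under this assumption each of its six lower bounds on $p$ implies $(n-1)p>n+2$. Its upper bounds imply $(n-2s)p\le n$:

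- For $n\le2s$ this is automatic.
- For $2s<n\le3s$ it follows from $p\le2n/(n-s)\le n/(n-2s)$.
- For $3s<n\le4s$ it is assumed.

Since $s\le2$, condition (5) holds. Theorem 3 therefore gives existence and uniqueness in $C([0,\infty);H^s)$. In their range of parameters, their rates $g_n$ and $\tilde g_{n,s}$ are comparable to $R_{0,1}$ and $R_{s,1}$, so their estimates follow as well.

## References

[CG] W. Chen and J. Gong, *Some asymptotic profiles for the viscous Moore–Gibson–Thompson equation in the $L^q$ framework*, arXiv:2105.06112.

[CI] W. Chen and R. Ikehata, *The Cauchy problem for the Moore–Gibson–Thompson equation in the dissipative case*, J. Differential Equations 292 (2021); arXiv:2006.00758.

[CMQ] W. Chen, M. Ma and X. Qin, *$L^p$–$L^q$ estimates for the dissipative and conservative Moore–Gibson–Thompson equations*, arXiv:2503.01527.

[CT] W. Chen and H. Takeda, *Asymptotic behaviors for the Jordan–Moore–Gibson–Thompson equation in the viscous case*, arXiv:2205.04630.

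[D] M. D'Abbicco, *Asymptotics of higher order hyperbolic equations with one or two dissipative lower order terms*, arXiv:2109.14067.

[I] R. Ikehata, *Asymptotic profiles for wave equations with strong damping*, J. Differential Equations 257 (2014).

[IO] R. Ikehata and M. Onodera, *Remarks on large time behavior of the $L^2$-norm of solutions to strongly damped wave equations*, Differential Integral Equations 30 (2017).

[PS] M. Pellicer and B. Said-Houari, *Wellposedness and decay rates for the Cauchy problem of the Moore–Gibson–Thompson equation arising in high intensity ultrasound*, Appl. Math. Optim. 80 (2019); arXiv:1603.04270.

[PSM] M. Pellicer and J. Solà-Morales, *Optimal scalar products in the Moore–Gibson–Thompson equation*, Evol. Equ. Control Theory 8 (2019); preprint version arXiv:1502.06711.
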